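\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A Sharp Criterion for Graceful Exit from Defect Inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when inflation in the core of a defect comes to an end. We use the full Einstein--Yang--Mills--Higgs equations in $d+1$ dimensions, without symmetry or slow-roll assumptions, for initial data close to the false vacuum on a bounded region. Suppose the false vacuum has Hubble rate $H$ and $N$ tachyons of squared mass $-m^2$, with $m^2<(d+1)H^2$. We prove that a graceful exit is generic if and only if $N>d$. We compute the number of e-foldings along every comoving worldline and show that the exit follows a Friedmann solution. For $N\le d$ we obtain a nonlinear proof of eternal topological inflation, and we show that the bound on $m^2$ is sharp. The fivebrane model of Alexander, Brandenberger and Rozali has $N=4$ and $d=5$, and arbitrarily small perturbations of its embedded string inflate forever. In the free-field approximation, quantum fluctuations narrow the range of masses which allow an exit, and a thermal plasma does not widen it.
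\end{abstract}

\maketitle

\section{Introduction}

The core of a topological defect is an attractive place for inflation to begin, since topology holds the scalar field near the top of its potential there \cite{topo}. For the same reason, such inflation is expected never to end.

Lepora and Martin \cite{LM} proposed using unstable, embedded defects instead, and an exit through a phase transition in the core was considered in \cite{APT}. Alexander, Brandenberger and Rozali (ABR) \cite{ABR} brought the idea to higher dimensional branes. In their model an embedded string forms when a fivebrane pair annihilates. It is stabilized by a plasma \cite{NB}, inflates, and then decays. They obtained the onset of inflation by comparing the core width with the Hubble length, and gave an estimate of about $62$ e-foldings, which they described as optimistic.

More precise information exists for symmetric configurations in four dimensions. Simulations find inflation above a symmetry breaking scale $\eta\simeq0.33\,m_{\rm pl}$ \cite{Sakai}. Stationary defects merge with de Sitter space at $m^2=4H^2$, where a linear mode changes stability. This was found for test defects in \cite{BV}, for gravitating walls in \cite{BCG}, and for global monopoles in \cite{ML}. Recent model building still relies on the width estimate and on the absence of stationary walls \cite{CT}. The nonlinear stability theorems for de Sitter space \cite{Friedrich,Ringstrom} need no symmetry, but they concern a cosmological constant or a minimum of the potential. We know of no proof, in the nonlinear theory, that a generic topological core inflates forever or that a generic embedded core stops inflating.

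In this paper we settle both questions for cores which start close to the false vacuum. For each comoving worldline $x$ we construct a critical displacement $c_*(x)\in\R^N$ of the tachyon field. The worldline inflates forever if the displacement $c$ equals $c_*(x)$. Otherwise it leaves the hilltop after a number of e-foldings fixed by $|c-c_*(x)|$. The exit problem then becomes a question about the range of a Lipschitz map from $d$ to $N$ dimensions, and the answer is that the exit is generic precisely when $N>d$. This agrees with the heuristic identification of eternal points with zeros of the Higgs field \cite{LM}. It also shows that instability of the defect which starts inflation is not enough.

The proof uses the frame equations of Fournodavlos and Smulevici \cite{FS}, extended here to include matter in any dimension. It also uses the damping of high derivatives by an outgoing flow, familiar from black hole horizons and self-similar collapse \cite{damping}, and Wa\.zewski's topological argument \cite{Waz}.

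The next section sets up the equations and the initial data. Section III states and proves the results. Section IV adds the plasma and quantum fluctuations, in the free-field approximation only. We conclude with a discussion of what remains open.

\section{Embedded Defects in Higher Dimensional Gravity}

We first recall the field theory behind the model of \cite{ABR}. It lives in $d=5$ space dimensions and has $N=4$ real tachyons $\varphi$, which form a vector of the gauge group $SO(4)$, with
\begin{equation}\label{hat}
V=\lambda\left(|\varphi|^2-\eta^2\right)^2 .
\end{equation}
In the embedded string, the two neutral components wind around the core and the two charged components vanish.

We consider more generally, for $d\ge3$,
\begin{equation}
{\cal L}=\frac{\cal R}{16\pi G}-\frac12|D\Phi|^2-V(\Phi)-\frac14|F|^2 .
\end{equation}
The gauge group is compact (possibly trivial) and acts orthogonally on $\Phi$. The potential is smooth and invariant, with $V(0)>0$ and $V'(0)=0$. The Hessian $V''(0)$ equals $-m^2<0$ on $N$ components $\varphi$ of $\Phi$, and is positive definite on any others. Put $H^2=16\pi GV(0)/d(d-1)$, and define $s>0$ by
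\begin{equation}
s(s+d)=m^2/H^2 .
\end{equation}
A small homogeneous tachyon grows as $e^{sHt}$ \cite{fast}. The condition $s<1$ means $m^2<(d+1)H^2$. For the potential (\ref{hat}) it reads
\begin{equation}\label{etac}
G\eta^2>\frac{d(d-1)}{4\pi(d+1)} ,
\end{equation}
which for $d=3$ is the value $3/8\pi$ of \cite{ML}. From now on we rescale lengths and fields so that $H=8\pi G=1$.

\medskip\noindent{\it Field equations.}
We use Gaussian coordinates, $ds^2=-dt^2+g$, and temporal gauge. Let $e_i$ be an orthonormal frame, equal to $g^{-1/2}\partial$ at $t=0$ and parallel along the comoving worldlines. Write the second fundamental form as $K_{ij}=\delta_{ij}+\kappa_{ij}$, and set $\Gamma_{ijb}=g(\nabla_{e_i}e_j,e_b)$ and $w_j=\Gamma_{bjb}$. The variables
\[
U=(\kappa_{ij},\ \Gamma_{ijb},\ \Phi,\ \Pi=\partial_t\Phi,\ \Phi_i=D_i\Phi,\ A_i,\ E_i=F_{0i},\ F_{ij})
\]
all vanish in the flat slicing of de Sitter space.

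Let $\simeq$ denote equality up to a smooth function of $U$, containing no derivatives, which is $O(|U|^2)$. The Gauss and Codazzi equations (as in Sec.~2 of \cite{FS}) and the matter equations give
\begin{align}
\partial_t\kappa_{ij}&\simeq-d\,\kappa_{ij}-\delta_{ij}\kappa_{ll}+e_{(i}w_{j)}-e_b\Gamma_{(ij)b},\label{kap}\\
\partial_t\Gamma_{ijb}&\simeq-\Gamma_{ijb}+e_j\kappa_{bi}-e_b\kappa_{ji},\label{Gam}\\
\partial_t\Phi&=\Pi,\qquad
\partial_t\Pi\simeq-d\,\Pi-V''(0)\Phi+e_i\Phi_i,\qquad
\partial_t\Phi_i\simeq-\Phi_i+e_i\Pi,\\
\partial_tA_i&\simeq-A_i+E_i,\qquad
\partial_tE_i\simeq-(d-1)E_i+e_jF_{ji},\qquad
\partial_tF_{ij}\simeq-2F_{ij}+e_iE_j-e_jE_i .
\end{align}
No matter terms appear in (\ref{kap}) because the stress tensor differs from that of the false vacuum only at second order. The system has the form
\begin{equation}\label{formB}
\partial_tU\simeq MU+{\cal B}^ie_iU
\end{equation}
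with constant matrices. The matrix $M$ has the eigenvalue $s$ with multiplicity $N$. Its other eigenvalues are $-d-s$, $-d$, $-2d$, $-1$, $-2$, $1-d$, and the roots of $z^2+dz+m'^2$ for each positive eigenvalue $m'^2$ of $V''(0)$. All of these have negative real part.

The ${\cal B}^i$ are not symmetric, but the constraints repair this \cite{FS}. The Hamiltonian and momentum constraints are
\[
{\cal H}\equiv e_jw_j-(d-1)\kappa_{ll}\simeq0,\qquad
{\cal P}_j\equiv e_l\kappa_{lj}-e_j\kappa_{ll}\simeq0 .
\]
Add $-\delta_{ij}{\cal H}$ to (\ref{kap}) and $\delta_{ib}{\cal P}_j-\delta_{ij}{\cal P}_b$ to (\ref{Gam}). Give $\Gamma_{ijb}$ and $F_{ij}$ weight $1/2$ in the inner product. The derivative terms in $U\cdot\partial_tU$ then add up identically to
\[
e_j\left(\kappa_{ij}w_i-\kappa_{il}\Gamma_{ilj}-\kappa_{ll}w_j+\Pi\cdot\Phi_j+E_i\cdot F_{ji}\right).
\]
Hence every solution also satisfies
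\begin{equation}\label{formA}
\partial_tU\simeq M'U+{\cal A}^ie_iU
\end{equation}
with constant symmetric ${\cal A}^i$. We will use (\ref{formA}) for high derivatives and (\ref{formB}) for low ones.

\medskip\noindent{\it The patch around a worldline.}
Fix a worldline $x$. Label nearby points $x'$ by coordinates $y$ defined through $x'-x=y^ie_i(t,x)$, and write $e_i=(\delta_{ij}+h_{ij})\partial/\partial y^j$. Then $h=0$ at $y=0$. Let $\kappa^0$ be the value of $\kappa$ at $y=0$. Since the comoving components of the frame obey $\partial_te_i=-K_{ij}e_j$, we have, at fixed $x'$,
\[
\dot y=y+\kappa^0y,\qquad \dot h=\kappa^0-\kappa-\kappa h+h\kappa^0 .
\]
The pair $u=(U,h)$, as a function of $(t,y)$, therefore satisfies
\begin{equation}\label{patch}
\partial_tu+(y+\kappa^0y)\cdot\partial u
=Mu+{\cal B}^i(\partial_i+h_{ij}\partial_j)u+{\cal N}(u,\kappa^0)+(0,\kappa^0),
\end{equation}
and also the same equation with $M'$, ${\cal A}^i$ and a different ${\cal N}$. Here ${\cal N}$ is smooth and of second order. The matrices $M$ and $M'$ now include the entry $\dot h=-\kappa$, which adds the eigenvalue $0$, and ${\cal A}^i$, ${\cal B}^i$ are extended by zero.

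Fix numbers $R$, $l_0$, $k$, the last two being integers, with
\begin{equation}\label{consts}
R>R_0\equiv\max_{|\hat y|=1}\|{\cal A}^i\hat y_i\|\ge1,\qquad
l_0\ge \frac d2+\|M'\|+1,\qquad k=l_0+\lfloor d/2\rfloor+1 .
\end{equation}
The {\it patch} is the ball $|y|\le R$, and $\|\cdot\|_r$ is the Sobolev norm $H^r$ on it. For small $u$ its boundary is spacelike, and nothing enters it from outside. The component of $u$ at the center along the eigenvalue $s$ is
\begin{equation}\label{amp}
a(u)=\left.\frac{(d+s)\varphi+\dot\varphi}{d+2s}\right|_{y=0}\in\R^N .
\end{equation}

\medskip\noindent{\it Initial data.}
We follow the worldlines which start in the cube $Q=[-L,L]^d$. Smooth data $D=(g,K,\Phi,\Pi,A,E)$ are given on a closed ball $\Sigma$ containing all points within $2R$ of $Q$. Nothing is assumed outside $\Sigma$. We measure $(g,\Phi,A)$ in $H^{k+4}$ and $(K,\Pi,E)$ in $H^{k+3}$. The {\it size} of $D$ is its distance from the de Sitter data $D_0$.

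We need to displace the tachyon without violating the constraints. Given a small profile $\xi:\Sigma\to\R^N$, add $(\xi,s\xi)$ to $(\varphi,\dot\varphi)$ and replace
\[
(g,K,E)\ \to\ (e^{2\psi}g,\ e^{2\psi}K+\mathbb{L}W,\ E+\partial\zeta),\qquad
(\mathbb{L}W)_{ij}=2\partial_{(i}W_{j)}-\tfrac2d\delta_{ij}\,\partial\cdot W ,
\]
where $\psi$, $W$ and $\zeta$ vanish on $\partial\Sigma$. We require the values of the Hamiltonian, momentum and Gauss constraints to be unchanged.

At $D_0$, the linearization of this requirement in $(\psi,W,\zeta)$ is $(-2(d-1)\Delta\psi,\ {\rm div}\,\mathbb{L}W,\ \Delta\zeta)$. These are three invertible Dirichlet problems. The linearization in $\xi$ vanishes. The implicit function theorem thus gives data
\begin{equation}\label{data}
D[\xi]=D+(\xi,s\xi)+Z(D,\xi).
\end{equation}
The correction $Z$ depends smoothly on $(D,\xi)$, has no scalar field components, and vanishes for $\xi=0$. Its differential is $O(\delta)$ when $D$ and $\xi$ have size $O(\delta)$. The new data are smooth by elliptic regularity. By uniqueness, the construction commutes with internal symmetries. We call a constant profile $\xi=c$ an {\it offset}.

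The core of a defect of codimension $p$, with $1\le p\le\min(N,d)$, is described by
\begin{equation}
D_\sigma=D_0[\xi_\sigma],\qquad \xi_\sigma(x)=\sigma\,(x^1,\dots,x^p,0,\dots,0).
\end{equation}
For $p=N$ the defect is topological. For $p<N$ we call it {\it embedded} if the theory has an orthogonal internal symmetry which fixes the first $p$ tachyons and reverses the others. The ABR string has $p=2$, with the symmetry ${\rm diag}(1,1,-1,-1)$.

\section{Defect Cores, Eternal Inflation, and Graceful Exit}

Fix a small $\eps>0$. The {\it lifetime} $n$ of a worldline is the first time at which $|a|=\eps$. We call the worldline {\it eternal} if its patch exists for all $t\ge0$ and this never happens. Constants may depend on the theory and on $R$ and $L$, but not on $\eps$ or on the data. All data are understood to solve the constraints.

\medskip\noindent{\bf Theorem 1.}
{\it Let $s<1$. There are $\beta,\gamma,C>0$ such that the following holds for all small $\eps$ and all data $D$ of size at most $\delta\le\eps^2$. Consider the data $D[c]$ with $|c|\le\beta\delta$.

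(a) For each $x\in Q$ there is exactly one offset $c=c_*(x;D)$ for which $x$ is eternal. Its patch tends to de Sitter space, with $\|u\|_{k+1}\le C\delta e^{-\gamma t/2}$. Moreover,
\begin{equation}\label{lip}
|c_*(x;D)-c_*(\tilde x;\tilde D)|\le C\left(\delta|x-\tilde x|+\|D-\tilde D\|\right).
\end{equation}

(b) For every other offset the patch stays regular up to the finite lifetime
\begin{equation}\label{life}
n(x,c)=\frac1s\ln\frac{\eps}{|c-c_*(x)|}+O(\eps).
\end{equation}
The number of e-foldings $\frac1d\int_0^n{\rm tr}K\,dt$ obeys the same formula.

(c) At $t=n$ the patch differs in $H^k$ by at most $C\eps e^{-\gamma n/2}$ from an exact flat Friedmann solution rolling off the hilltop.}

\medskip\noindent{\bf Theorem 2.}
{\it Let $L$ be large, then $\eps$ small, and then $\sigma$ small.

(i) Let $s<1$ and $N>d$. For an open and dense set of data of size less than $\delta\le\eps^2$, the lifetime is bounded on $Q$. For any $D$ of size at most $\delta$, the fraction of offsets with $\sup_Qn>n_0$ is at most $C(\eps e^{-sn_0}/\delta)^{N-d}$.

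(ii) Let $s<1$ and $N\le d$. There is an open set of data whose eternal worldlines form a set of Hausdorff dimension at least $d-N$, and in particular exist. This open set contains the topological defect $D_\sigma$. Every embedded defect $D_\sigma$ lies in its closure.

(iii) Let $s<1$. Give an embedded defect $D_\sigma$ an offset $c_\perp$ in the last $N-p$ components, with $0<|c_\perp|\le\sigma$. Then $\sup_Qn=s^{-1}\ln(\eps/|c_\perp|)+O(\eps)$.

(iv) Let $s>1$. For all data within $\eps\sigma$ of $D_\sigma$, no worldline in $Q$ has $\|u\|_{k+1}\le\eps$ for all $t\ge0$.}

\medskip
Parts (i) and (ii) are the exit criterion. Part (iii) shows that an embedded defect can produce an arbitrarily large finite number of e-foldings, and part (iv) shows that the mass bound is sharp.

The idea of the derivation is that each spatial derivative lowers a growth rate by one. For $s<1$, only the $N$ numbers $a$ can then grow. We first make this precise. Time derivatives of norms are understood as upper right derivatives.

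\medskip\noindent{\bf Lemma.}
{\it Let $s<1$. There are $\gamma>0$ and seminorms $S_r$, for $r=k,k+1$, which depend only on the theory and on $R$ and have the following properties. They vanish on the constant states $(\varphi,\dot\varphi)=(c,sc)$, and $|a|+S_r$ is equivalent to $\|\cdot\|_r$. Let $u,\tilde u$ be two solutions with $\omega=\|u\|_{k+1}+\|\tilde u\|_{k+1}$ small, and suppose that $r=k$ or $\tilde u=0$. Then $a=a(u-\tilde u)$ and $S=S_r(u-\tilde u)$ obey
\begin{equation}\label{key}
|\dot a-sa|\le\tfrac s4S+C\omega(|a|+S),\qquad
\dot S\le-\gamma S+C\omega(|a|+S).
\end{equation}}

\noindent{\it Proof.}
Put $v=u-\tilde u$. Subtract the two copies of (\ref{patch}), keeping the coefficients of $u$ in front of $\partial v$. The remaining nonlinear terms are of the types $(h-\tilde h)\partial\tilde u$, $(\kappa^0-\tilde\kappa^0)y\cdot\partial\tilde u$ and ${\cal N}-\tilde{\cal N}$. Their $H^r$ norms are at most $C\omega\|v\|_r$. This is where we need $r=k$ or $\tilde u=0$.

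Consider first $v_\alpha=\partial^\alpha v$ with $l_0\le|\alpha|\le r$, and use the symmetric form of the equation. The last term in (\ref{patch}) is independent of $y$ and drops out. Commuting $\partial^\alpha$ with $y\cdot\partial$ produces exactly $|\alpha|v_\alpha$. The other commutators are bounded in $L^2$ by $C\omega\|v\|_r$, since $r>d/2+1$. Multiplying by $2v_\alpha$ and integrating by parts gives
\begin{align}
\frac{d}{dt}\|v_\alpha\|_0^2\le{}&\left(d-2|\alpha|+2\|M'\|\right)\|v_\alpha\|_0^2+C\omega\|v\|_r\|v_\alpha\|_0\nonumber\\
&-(R-R_0-C\omega)\oint_{|y|=R}|v_\alpha|^2 .\label{energy}
\end{align}
By (\ref{consts}), the sum $z=\sum_{l_0\le|\alpha|\le r}\|v_\alpha\|_0$ therefore satisfies
\begin{equation}\label{top}
\dot z\le-z+C\omega\|v\|_r .
\end{equation}
By Sobolev embedding, $z$ bounds the derivatives of order $l_0$ pointwise.

For $1\le l\le l_0$, let $J_l$ collect the $l$-th derivatives of $v$ at $y=0$. Let $J_0$ be the value of $U-\tilde U$ there. The component $h$ vanishes at $y=0$, so neither the eigenvalue $0$ nor the last term of (\ref{patch}) enters at this order. We now differentiate the unsymmetrized form of the equation and set $y=0$:
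\begin{equation}\label{jets}
\dot J_l=(M-l)J_l+O(|J_{l+1}|)+O(\omega\|v\|_r),\qquad 0\le l<l_0 .
\end{equation}
Equations (\ref{top}) and (\ref{jets}) hold for any $s$.

For $s<1$ and $l\ge1$, the spectrum of $M-l$ lies in the open left half plane. The same is true for $l=0$ once the component $a$ is removed. Choose $0<\gamma\le1/2$ and Euclidean norms in which these finitely many linear flows contract at rate $2\gamma$. For $l<l_0$ let $b_l$ be this norm of $J_l$, with $a$ removed if $l=0$, and put $b_{l_0}=z$. For some $C_0$ and all $l<l_0$,
\[
\dot b_l\le-2\gamma b_l+C_0b_{l+1}+C\omega\|v\|_r,\qquad
|\dot a-sa|\le C_0b_1+C\omega\|v\|_r .
\]
Set $S_r=\sum_{l=0}^{l_0}\Lambda^lb_l$, with $\Lambda$ so large that $C_0/\Lambda\le\min(\gamma,s/4)$. Taylor's theorem shows that $|a|+S_r$ is equivalent to $\|v\|_r$. Summing the inequalities gives (\ref{key}). \hfill$\Box$

\medskip
We call the set of $v\ne0$ with $|a|\ge S$ the {\it cone}. If $2C\omega\le\min(s/4,\gamma/2)$, then (\ref{key}) implies
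\begin{equation}\label{cone}
\frac{d}{dt}|a|\ge\frac s2|a|\quad\text{if }|a|\ge S,\qquad\qquad
\dot S\le-\frac\gamma2S\quad\text{if }|a|\le S .
\end{equation}
Thus $v$ decays while it is outside the cone. Once it is in the cone, it stays there and grows.

\medskip\noindent{\it Proof of Theorem 1.}
We begin with a single solution, taking $\tilde u=0$ and $r=k+1$. By (\ref{data}), at $t=0$ we have $|a-c|+S\le C\delta+C\beta^2\delta^2$. Fix $\beta\ge1$ so large that, for small $\delta$, every state with $|c|=\beta\delta$ starts in the cone and has $a\cdot c>0$. As long as $|a|,S\le2\eps$, Eq.~(\ref{key}) gives $\dot S\le-\gamma S+C\eps^2$. Hence $S\le C\eps^2$, and only $|a|$ can reach $\eps$.

The solution cannot break down while these bounds hold. The energy estimate (\ref{energy}) at higher order, with the Moser inequalities, bounds every Sobolev norm on finite time intervals. The fields thus have a smooth limit at any finite time. The local existence and uniqueness theorem \cite{Cauchy} continues them, because later patches lie in the domain of dependence of earlier ones.

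By (\ref{cone}), an eternal solution never enters the cone, and so it decays as claimed in (a). Any other solution first decays, then grows exponentially, and crosses $|a|=\eps$ transversally. In both cases
\begin{equation}\label{int}
\int_0^n\|u\|_{k+1}\,dt\le C\eps .
\end{equation}

Suppose that no offset makes $x$ eternal. The solution depends continuously on $c$ by (\ref{key}), and so does $n$ by transversality. Then $c\mapsto a(n)/\eps$ is a continuous map from the ball $|c|\le\beta\delta$ to the sphere $S^{N-1}$. For $c$ on the boundary of the ball, $a(t)$ does not vanish for $0\le t\le n$. On the boundary the map is therefore homotopic to $a(0)/|a(0)|$, and hence to $c/|c|$. This contradicts Brouwer's no-retraction theorem. An eternal offset $c_*$ thus exists.

Next compare the patches belonging to $(D,x,c)$ and $(\tilde D,\tilde x,\tilde c)$, with $r=k$. The data have more derivatives than are used in $\|\cdot\|_k$, so passing to the coordinates $y$ is a Lipschitz operation. Since $S_k$ vanishes on the constant shift, (\ref{data}) gives at $t=0$
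\begin{equation}\label{init}
|a(v)-(c-\tilde c)|+S_k(v)\le C\left(\|D-\tilde D\|+\delta|x-\tilde x|+\delta|c-\tilde c|\right).
\end{equation}
If both patches are eternal, their difference is bounded and cannot be in the cone. Therefore
\begin{equation}\label{both}
|a(v)|\le S_k(v)\quad\text{at }t=0 .
\end{equation}
Combining (\ref{init}) and (\ref{both}), and absorbing the term $C\delta|c-\tilde c|$, proves uniqueness and (\ref{lip}). This completes (a).

For (b), let $u$ have offset $c\ne c_*$ and let $\tilde u$ be the eternal solution with the same $D$ and $x$. Initially $a(v)=c-c_*$, and the ratio $q=S_k(v)/|a(v)|$ is $O(\delta)$ by (\ref{init}). So $v$ starts in the cone and stays there, and (\ref{key}) gives
\[
\dot q\le-\gamma q+C\omega,\qquad \frac{d}{dt}\ln|a(v)|=s+O(q+\omega).
\]
By (\ref{int}), the integrals of $\omega$ and $q$ over $[0,n]$ are $O(\eps)$. Hence $|a(v)|=|c-c_*|\,e^{sn+O(\eps)}$ at $t=n$. At that time we also have $|a(v)|=\eps+O(\delta)=\eps(1+O(\eps))$, and (\ref{life}) follows. The number of e-foldings differs from $n$ by $\frac1d\int_0^n{\rm tr}\,\kappa^0dt=O(\eps)$.

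For (c), consider the flat Friedmann equations as an ordinary differential equation for $(\Phi,\Pi)$. The origin is a hyperbolic fixed point, and its unstable manifold is a graph over $a$. The conserved gauge charges vanish on this manifold, as one sees by letting $t\to-\infty$. Its orbits thus solve the full equations with $A=0$. Choose the orbit $\bar u$ with $a(\bar u)=a(u)$ at $t=n$. It has norm $O(\eps)$ for $t\le n$. Since $a(u-\bar u)$ vanishes at $t=n$, the difference $u-\bar u$ cannot have been in the cone at any earlier time. The second inequality in (\ref{cone}) now gives (c). \hfill$\Box$

\medskip
Part (c) lets us follow the exit to the actual end of inflation. For the potential (\ref{hat}), the rolling Friedmann solution is unique up to rotations and time translations. It reaches the vacuum manifold and decelerates there, at a finite time when its Hubble rate is some $H_e>0$. The Hubble rate decreases monotonically. Between $t=n$ and that time, light therefore covers a comoving distance at most $1/H_e$, measured at $t=n$.

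Choose $R>R_0+1/H_e$ at the outset, so that this event lies in the domain of dependence of the patch. By (\ref{life}), $n\to\infty$ uniformly as $\delta\to0$ at fixed $\eps$. Part (c) and Cauchy stability \cite{Cauchy} then show that, for small enough $\delta$, accelerated expansion ends on every worldline which is not eternal.

\medskip\noindent{\it Proof of Theorem 2.}
(i) The data $D[c]$ have an eternal worldline in $Q$ exactly when $c$ lies in the compact set $c_*(Q)$. For any other offset, (\ref{life}) bounds the lifetime on $Q$. By (\ref{lip}), for $\varrho\le\delta$ the set $c_*(Q)$ is covered by $C(\delta/\varrho)^d$ balls of radius $\varrho$. Its $\varrho$-neighborhood thus fills a fraction at most $C(\varrho/\delta)^{N-d}$ of the ball of offsets. Taking $\varrho=2\eps e^{-sn_0}$ gives the stated bound, which is trivial if $\varrho>\delta$.

In particular, $c_*(Q)$ has measure zero. Arbitrarily small offsets avoid it, which proves density. The condition $0\notin c_*(Q;D)$ is open in $D$ by (\ref{lip}).

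(ii) and (iii). Let $\xi$ and $\xi'$ be linear profiles of size $O(\delta)$, and let $\sigma'$ be the norm of the linear map $\xi'$. Compare the eternal patches at the same $x$ for $D_0[\xi+\xi']$ and $D_0[\xi]$. Call their critical offsets $c_*'$ and $c_*$. At $t=0$, (\ref{data}) gives
\[
a(v)=c_*'-c_*+\xi'(x),\qquad
S_k(v)\le C_1\sigma'+C\delta\left(\sigma'+|c_*'-c_*|\right).
\]
The constant $C_1$ does not depend on $L$, because $S_k$ does not see the constant $\xi'(x)$. For small $\delta$, (\ref{both}) yields
\begin{equation}\label{cmp}
|c_*'(x)-c_*(x)+\xi'(x)|\le2C_1\sigma' .
\end{equation}

Take $L>4C_1$. Since $c_*=0$ for $D_0$, a first application of (\ref{cmp}) gives
\begin{equation}\label{first}
|c_*(x;D_\sigma)+\xi_\sigma(x)|\le2C_1\sigma .
\end{equation}
For $i\le p$, the $i$-th component of $c_*(x;D_\sigma)$ therefore has sign $\mp$ on the face $x^i=\pm L$. Its last $N-p$ components vanish identically, by the embedding symmetry and the uniqueness of $c_*$. The Poincar\'e--Miranda theorem states that a continuous map from a $p$-cube to $\R^p$ with such signs on its faces has a zero. Thus $0\in c_*(Q)\subset\R^p\times\{0\}$. The distance from $c_\perp$ to $c_*(Q)$ is then exactly $|c_\perp|$, and (\ref{life}) proves (iii).

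Now let $N\le d$. Add to $\xi_\sigma$ the profile
\begin{equation}\label{pert}
\xi'(x)=\sigma'\,(0,\dots,0,x^{p+1},\dots,x^N),\qquad 0<\sigma'\le\sigma,
\end{equation}
or add nothing if $p=N$. Consider the $i$-th component of $c_*'$ on the face $x^i=\pm L$. By (\ref{cmp}) and (\ref{first}), it is within $4C_1\sigma$ of $\mp\sigma L$ for $i\le p$, and within $2C_1\sigma'$ of $\mp\sigma'L$ for $p<i\le N$. All $N$ sign conditions thus hold strictly, and by (\ref{lip}) they persist for nearby data.

For all such data, the critical offset has a zero on each slice of fixed $(x^{N+1},\dots,x^d)$. The set of eternal worldlines therefore projects onto $[-L,L]^{d-N}$. Since $\sigma'$ is arbitrarily small, this proves (ii).

(iv) Suppose that $\|u\|_{k+1}\le\eps$ for all $t\ge0$. Choose $0<\theta<s-1$ such that $s-\theta$ is not an integer, and write $[f]=\sup_{t\ge0}e^{-\theta t}|f(t)|$. Put $X=[\,\|u\|_{k+1}]$. No eigenvalue of any $M-l$ has real part $\theta$.

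In (\ref{top}) and (\ref{jets}), with $\tilde u=0$, integrate the components with rates below $\theta$ forward from $t=0$. Integrate those with rates above $\theta$ backward from $t=\infty$, where boundedness removes the boundary term. This gives
\[
[z]\le z(0)+C\eps X,\qquad [J_l]\le C\left(|J_l(0)|+[J_{l+1}]+\eps X\right),\qquad [J_{l_0}]\le C[z].
\]
Descending in $l$, we find $X\le C\|u(0)\|_{k+1}+C\eps X$, and hence $X\le C\sigma$.

The profile $\xi_\sigma$ is linear. For $\sigma\le\eps$, all derivatives of $u(0)$ of order two or higher are therefore $O(\eps\sigma)$. Descending again gives $[J_2]\le C\eps\sigma$. The component of $J_1$ with rate $s-1$ is integrated backward, so its initial value is at most $C([J_2]+\eps X)\le C\eps\sigma$. But this component is the gradient of the combination in (\ref{amp}), which initially has norm at least $\sigma/2$. For small $\eps$ this is a contradiction. \hfill$\Box$

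\medskip
We can now apply these results to the ABR model, treated as a six dimensional field theory coupled to Einstein gravity. By (\ref{etac}), its cores inflate for $G\eta^2>5/6\pi$. A uniform charged condensate $c_\perp$ does end inflation on the string, by (iii). However, since $N=4<d$, an arbitrarily weak nonuniform condensate such as (\ref{pert}) leaves eternal worldlines behind, and small perturbations cannot remove them. They lie in the cores of the codimension four defects associated with $\Pi_3(S^3)=\mathbb{Z}$. The triviality of $\Pi_1(S^3)$ thus does not ensure a graceful exit.

\section{Plasma Effects and Quantum Fluctuations}

The theorems above are classical. They allow small gauge fields but do not cover a hot plasma. In this section we include the plasma and vacuum fluctuations, treating the tachyons as free fields on de Sitter space with $s<1$. The conclusions of this section are limited to that approximation.

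A bath with temperature proportional to $e^{-t}$ gives a tachyon component the thermal squared mass $\mu^2e^{-2t}$, where $\mu=0$ for neutral components \cite{NB,ABR}. The mode equation is
\begin{equation}
\ddot\varphi_{\bf k}+d\,\dot\varphi_{\bf k}+({\bf k}^2+\mu^2)e^{-2t}\varphi_{\bf k}=m^2\varphi_{\bf k}.
\end{equation}
Its normalized solution is $\frac{\sqrt\pi}{2}e^{-dt/2}H^{(1)}_{s+d/2}\bigl(\sqrt{{\bf k}^2+\mu^2}\,e^{-t}\bigr)$. The growing amplitude $\Psi=\lim e^{-st}\varphi$, taken mode by mode, plays the role of $c-c_*$. Its components are independent Gaussian fields with spectrum
\begin{equation}\label{spec}
P({\bf k})\propto(1+2f_{\bf k})\,({\bf k}^2+\mu^2)^{-s-d/2},
\end{equation}
where $f_{\bf k}$ is the occupation number. We assume that $f_{\bf k}$ is bounded at large $|{\bf k}|$, and that the start of inflation cuts off the spectrum at small $|{\bf k}|$ so that it is integrable. For every $\mu$, the variance of each component of $\Psi(x)-\Psi(x')$ is then bounded on $Q$ above and below by multiples of $|x-x'|^{2s}$.

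It follows that $\Psi$ almost surely has no zero in $Q$ if $Ns>d$, and has a zero with positive probability if $Ns<d$. The argument is standard for Gaussian fields \cite{Adler}, and we include it for completeness.

Suppose $Ns>d$, and choose $s'$ with $d/N<s'<s$. By Kolmogorov's theorem, $\Psi$ is almost surely H\"older continuous with exponent $s'$. Cover $Q$ by $O(\varrho^{-d})$ cells of diameter $\varrho$. If the H\"older constant is at most $B$, a zero in a cell forces $|\Psi|\le B\varrho^{s'}$ at its center. The probability that this happens in some cell is $O(B^N\varrho^{Ns'-d})$. We let $\varrho\to0$ and then $B\to\infty$.

Suppose $Ns<d$, and put $I=\varrho^{-N}{\rm vol}\{x\in Q:|\Psi|<\varrho\}$. The mean of $I$ has a positive limit as $\varrho\to0$. The joint density of $\Psi(x)$ and $\Psi(x')$ is at most $C|x-x'|^{-Ns}$, which is integrable, so $\langle I^2\rangle$ stays bounded. Hence ${\rm Prob}(I>0)\ge\langle I\rangle^2/\langle I^2\rangle$ stays bounded away from zero. By continuity, $\Psi$ has a zero with positive probability.

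Up to its endpoints, the range in which a core inflates and leaves no eternal points is therefore
\begin{equation}\label{window}
\frac dN<s<1,\qquad\text{that is,}\qquad \frac{d^2(N+1)}{N^2}<\frac{m^2}{H^2}<d+1 .
\end{equation}
For $d=3$ and large $N$, the lower bound reduces to the slow-roll condition $Nm^2>9H^2$ of Rudelius \cite{Rudelius}; see also \cite{fractal} for the fractal set of eternal points. The window is nonempty exactly when $N>d$, which is the classical criterion again. A fivebrane needs $N\ge6$. In four spacetime dimensions, a single complex doublet with the potential (\ref{hat}) satisfies (\ref{window}) for $3/8\pi<G\eta^2<8/15\pi$.

The window does not depend on $\mu$, so the plasma only affects the timing. For $f_{\bf k}=0$ and large $\mu$, the variance of a charged component of $\Psi$ scales as $\mu^{-2s}$, and thermal occupation increases it. Inserting this into (\ref{life}), we estimate that the plasma prolongs a typical string core by at most about $\ln(\mu/H)$ e-foldings.

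\section{Summary and Discussion}

We have described defect inflation near the false vacuum in the full classical theory. For $m^2<(d+1)H^2$, one Lipschitz map $c_*$ determines which worldlines inflate forever and how long the others inflate. With $N>d$ tachyons, generic data leave the hilltop everywhere, and they do so along a Friedmann solution. With $N\le d$, eternal inflation occurs for an open set of data, which comes arbitrarily close to the embedded defects. The exit mechanism of \cite{LM,ABR} is thus established in theories with enough tachyons, while the particular fivebrane model of \cite{ABR} has too few.

The theorems assume that the fields are close to the false vacuum on a region which exceeds the Hubble length by a fixed factor. They do not show that an initially thin core reaches this regime, for which the evidence remains numerical \cite{Sakai}. They also leave out the borderline $s=1$. The quantum window (\ref{window}) has been derived for free fields only, and we have not addressed density perturbations.

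A natural way to raise $N$ in string theory is to use several brane pairs. The potential then has further critical points, at which only some of the pairs have annihilated, and a complete model must avoid eternal inflation at each of them. These points have flat directions and a partly broken gauge group. Treating them requires an extension of our analysis.

\end{document}
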